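\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Sharp bounds for non-$p$-soluble length and $p$-length]{Sharp bounds for the non-$p$-soluble length\\ and the $p$-length of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Sylow $p$-subgroup of a finite group $G$ lies in a product of varieties of exponents $p^{a_i}$ and soluble varieties of derived lengths $d_i$. Khukhro and Shumyatsky bounded the non-$p$-soluble length $\lambda_p(G)$ in terms of $\sum a_i+\sum d_i$. We show that for every prime $p$ the largest possible value of $\lambda_p(G)$ is exactly $\sum a_i+\sum d_i$. We also find the largest possible $p$-length when $G$ is $p$-soluble: it is $2\sum a_i+\sum d_i$ for Fermat primes and $\sum a_i+\sum d_i$ for all other primes, including $2$. This contains the exponent and derived length bounds of Hall--Higman and Bryukhanova. In addition, every finite group $G$ is shown to have a soluble subgroup of $p$-length at least $\lambda_p(G)$ and Fitting height at least $2\lambda_p(G)$.
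\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite group. Consider the normal series of $G$ with factors of two kinds: $p$-soluble groups, and direct products of nonabelian simple groups of order divisible by $p$. The least possible number of factors of the second kind is the \emph{non-$p$-soluble length} $\lambda_p(G)$, and $\lambda(G)=\lambda_2(G)$ is the \emph{nonsoluble length}. The $p$-length of a $p$-soluble group $G$ is denoted by $l_p(G)$. Estimates for these parameters reduce questions about finite and profinite groups to questions about $p$-groups, as in the work of Hall and Higman \cite{HH} and Wilson \cite{Wil}.

Khukhro and Shumyatsky \cite{KS} proved that $\lambda(G)\leq 2L_2+1$, where $L_2$ is the largest $2$-length of a soluble subgroup. Fumagalli, Leinen and Puglisi \cite{FLP1} improved this to $\lambda(G)\leq L_2$. It was also shown in \cite{KS} that $G$ has a $p$-soluble subgroup of $p$-length at least $\lambda_p(G)$ when $p$ is odd, and a soluble subgroup of Fitting height at least $\lambda(G)$. We begin by strengthening these statements.

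\begin{theorem}\label{t-sub}
For every prime $p$, a finite group $G$ has a soluble subgroup of $p$-length at least $\lambda_p(G)$ and Fitting height at least $2\lambda_p(G)$.
\end{theorem}

\begin{corollary}\label{c-fit}
If all soluble subgroups of a finite group $G$ have Fitting height at most $h$, then $\lambda(G)\leq\lfloor h/2\rfloor$. This bound is attained for every $h$.
\end{corollary}

Our main results concern groups whose Sylow $p$-subgroups lie in a given proper variety. Wilson \cite[Problem~9.68]{Kour} asked whether the $p$-soluble groups with this property have bounded $p$-length, and \cite[Problem~1.3]{KS} is the same question for $\lambda_p$. Let $\fB_n$ be the variety of groups of exponent dividing $n$, and $\fA^d$ that of soluble groups of derived length at most $d$. For the product variety
\begin{equation}\label{e-prod}
\fB_{p^{a_1}}\fA^{d_1}\cdots\fB_{p^{a_n}}\fA^{d_n},
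\end{equation}
Theorem~1.4 of \cite{KS} bounds $\lambda_p$ in terms of $\sum a_i+\sum d_i$; the estimate produced by its proof grows quadratically with the $a_i$. For odd $p$, Contreras-Rojas and Shumyatsky \cite{CS} bounded $\lambda_p$ when the values of a multilinear commutator in a Sylow $p$-subgroup have bounded order. For $p=2$, Fumagalli, Leinen and Puglisi \cite{FLP2} bounded $\lambda$ by the length of any nontrivial law of a Sylow $2$-subgroup.

We find the exact bound for each variety \eqref{e-prod} and each prime. The varieties $\fN_c$ of nilpotent groups of class at most $c$ and $\fE_c$ of $c$-Engel groups, $c\geq1$, can be allowed as factors too. With $p$ fixed, give $\fB_{p^a}$ the \emph{weight} $a$, give $\fA^d$ the weight $d$, and give $\fN_c$ and $\fE_c$ the weight $1+\lfloor\log_pc\rfloor$.

\begin{theorem}\label{t-lambda}
Let $p$ be a prime, let $\fW$ be a product of finitely many varieties of the forms $\fB_{p^a}$, $\fA^d$, $\fN_c$, $\fE_c$, and let $w$ be the sum of their weights. The maximum of $\lambda_p(G)$ over the finite groups $G$ with Sylow $p$-subgroups in $\fW$ is equal to $w$. In particular, for the variety \eqref{e-prod} it is $\sum a_i+\sum d_i$.
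\end{theorem}

The corresponding question for the $p$-length is harder. Suppose that a Sylow $p$-subgroup of a $p$-soluble group has exponent $p^a$ and derived length $d$. Then $l_p\leq d$. Also $l_p\leq a$, except for the Fermat primes $3,5,17,\dots$, for which $l_p\leq 2a$. These are the theorems of Hall and Higman \cite{HH} for odd $p$ and of Bryukhanova \cite{Br1,Br2} for $p=2$. They do not apply to products of varieties in an evident way: in \cite{KS}, even the existence of a bound for $\fB_{p^a}\fA^d$ is recorded as open. We show that the classical bounds add up.

\begin{theorem}\label{t-length}
Let $\fW$ and $w$ be as in Theorem~\ref{t-lambda}, and let $l$ be the supremum of $l_p(G)$ over the finite $p$-soluble groups $G$ with Sylow $p$-subgroups in $\fW$.

{\rm (a)} If $p=2$, or $p$ is an odd prime that is not a Fermat prime, then $l=w$.

{\rm (b)} If $p$ is a Fermat prime and $\fW$ is the variety \eqref{e-prod}, then $l=2\sum a_i+\sum d_i$.
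\end{theorem}

The new tool is Lemma~\ref{l-key} on verbal subgroups of wreath products. It takes the place of \cite[Lemma~4.1]{KS}, which deals with arbitrary normal subgroups.

Let $\Pi_m$ be the $m$-fold iterated permutational wreath product of the cyclic group $C_p$. For $p\geq5$ the extremal examples in Theorem~\ref{t-lambda} have Sylow subgroup $\Pi_w$, and $w$ is the largest $m$ with $\Pi_m\in\fW$. One might expect this formula to solve \cite[Problem~1.3]{KS} exactly for all varieties. It does not, and we leave the exact bound for an arbitrary variety undetermined.

\begin{theorem}\label{t-counter}
For every prime $p\geq5$ there is a finite group $G$ whose Sylow $p$-subgroup satisfies a law that fails in $\Pi_m$, where $m=\lambda_p(G)$.
\end{theorem}

Theorems~\ref{t-sub} and \ref{t-lambda} depend on the classification of finite simple groups through Lemma~\ref{l-kern}, and Theorem~\ref{t-sub} for $p=2$ also through a lemma of \cite{FLP1}. The upper bounds in Theorem~\ref{t-length} use neither the classification nor Bryukhanova's theorems. As usual, $2$-soluble groups are soluble by \cite{FT}. All the lower bounds are proved in \S\,\ref{s-ex}.

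\section{Preliminaries}

Groups act on the right. We use the standard facts on coprime action and $p$-soluble groups in \cite[Chapters~5, 6]{Go}. The group $\Pi_m$ is a Sylow $p$-subgroup of the symmetric group of degree $p^m$. It has exponent $p^m$, derived length $m$, and nilpotency class $p^{m-1}$.

Let $R_p(G)$ be the $p$-soluble radical of $G$. Following \cite{KS}, let $K_p(G)$ be the kernel of the action of $G$ on the set of simple factors of the socle of $G/R_p(G)$.

\begin{lemma}[{\cite[Lemma~2.1]{KS}}]\label{l-kern}
We have $\lambda_p(K_p(G))\leq1$, and so $\lambda_p(G)\leq1+\lambda_p(G/K_p(G))$.
\end{lemma}

Let $P$ be a finite $p$-group, $\fV$ any variety, and $N=\fV(P)$ the corresponding verbal subgroup. Thus $P\in\fU\fV$ means that $N\in\fU$. For a finite $\F_pP$-module $X$ put
$$
X^{\fV}=X\cap\fV(X\rtimes P),\qquad\text{so that}\qquad \fV(X\rtimes P)=X^{\fV}\rtimes N.
$$
This is a submodule containing $[X,N]$, and it does not change when $P$ is replaced by $P/C_P(X)$. A module homomorphism $X\to Y$ maps $X^{\fV}$ into $Y^{\fV}$, and onto $Y^{\fV}$ if it is surjective. For $k\geq0$ consider the condition
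\begin{equation}\tag{$B_k$}
X^{\fV}(g-1)^{p^k-1}=0\quad\text{for all }g\in N.
\end{equation}
Here $(g-1)^{p^k-1}=1+g+\dots+g^{p^k-1}$. Both $(B_k)$ and the condition $[X^{\fV},N]=0$ pass to sections and direct sums of modules, and hence to extensions of the ground field.

\begin{lemma}\label{l-var}
{\rm (a)} A module $X$ satisfies $(B_k)$ if and only if $X\rtimes (P/C_P(X))\in\fB_{p^k}\fV$.

{\rm (b)} Let $X=A/B$ be elementary abelian, where $A$ and $B$ are normal in $P$. Then $X^{\fV}\leq(N\cap A)B/B$. If $P\in\fB_{p^k}\fV$, or $P\in\fE_c\fV$ with $c<p^k$, then $X$ satisfies $(B_k)$. If $P\in\fA\fV$, then $[X^{\fV},N]=0$.
\end{lemma}

\begin{proof}
(a) The $p^k$-th power of $gx$ has components $g^{p^k}$ and $x(g-1)^{p^k-1}$. Moreover, $(B_k)$ implies that $g^{p^k}$ acts trivially on $X$ for $g\in N$, because $X(g-1)\leq X^{\fV}$.

(b) Multiplication gives a homomorphism $X\rtimes P\to P/B$ that is the identity on $X$. It takes $X^{\fV}$ into $X\cap NB/B=(N\cap A)B/B$. Together with the projection onto $P$, it embeds $X\rtimes P$ in $P/B\times P$. So $X\rtimes P$ lies in every variety containing $P$, and the remaining assertions follow.
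\end{proof}

\section{Non-$p$-soluble length and soluble subgroups}

This section refines the local arguments of \cite[\S\,3]{KS} and \cite{FLP1}. Put $\pi=\{2\}$ if $p=2$, and $\pi=p'$ if $p$ is odd. A group is \emph{$\pi$-closed} if it has a normal Hall $\pi$-subgroup.

A subgroup $D\leq X$ is \emph{intravariant} if every automorphism of $X$ takes $D$ to a conjugate of $D$. This relation is transitive. Characteristic subgroups and Sylow subgroups are intravariant. So are normalizers of intravariant subgroups, and inverse images of intravariant subgroups of quotients by characteristic subgroups. In a direct product of nonabelian simple groups, a product of intravariant subgroups of the factors is intravariant, provided the same choice is made in isomorphic factors.

\begin{lemma}\label{l-intra}
A finite group $X$ that is not $\pi$-closed has a soluble intravariant subgroup that is not $\pi$-closed.
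\end{lemma}

\begin{proof}
We may assume that all proper intravariant subgroups of $X$ are $\pi$-closed, and must show that $X$ is soluble.

Let $p$ be odd and $F=O_p(X)$. If $X/F$ has no normal $p$-complement, then by the Glauberman--Thompson theorem \cite[Theorem~8.3.1]{Go} the normalizer in $X/F$ of some nontrivial characteristic subgroup of a Sylow $p$-subgroup has none. Its inverse image is proper and intravariant, a contradiction. So $X/F$ has a normal $p$-complement $K/F$. Since $K$ is not $\pi$-closed, some Sylow $q$-subgroup $Q$ of $K$, with $q\neq p$, does not centralize $F$. Then $FQ$ is intravariant and not $\pi$-closed, so $X=FQ$ is soluble.

Let $p=2$. By passing to the socle of $X/R_2(X)$, it suffices to find in each nonabelian simple group a proper intravariant subgroup that is not $2$-closed. By \cite[Lemma~3.2]{FLP1}, every nonabelian simple group other than $PSL_2(q)$, $Sz(q)$, $PSL_3(3)$ has a proper nonsoluble intravariant subgroup. In these three cases take the normalizer of a Sylow $r$-subgroup, where $r$ is, respectively, an odd prime dividing $q^2-1$, a prime dividing $q-1$, and $3$. It contains a dihedral group of order $2r$.
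\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sub}]
For a soluble group $X$, let $s(X)$ be the least length of a normal series with $\pi$-closed factors. Clearly $s(X)\leq l_p(X)+1$. If $X$ has Fitting height $h$, split its successive Fitting factors into $\pi$- and $\pi'$-parts in the order $\pi,\pi';\ \pi',\pi;\ \pi,\pi';\dots$. This gives $s(X)\leq\lfloor h/2\rfloor+1$. So it suffices to prove, by induction on $m\geq1$, that a group $G$ with $\lambda_p(G)\geq m$ has a soluble subgroup $X$ with $s(X)\geq m+1$.

A minimal supplement to a normal subgroup meets it in a nilpotent subgroup. Hence a soluble subgroup of a quotient is the image of a soluble subgroup, and we may assume that $R_p(G)=1$. Let $S=S_1\times\dots\times S_r$ be the socle, and $K=K_p(G)$. Choose $D_i\leq S_i$ by Lemma~\ref{l-intra} so that $D=\prod D_i$ is intravariant in $S$. Then $G=SN_G(D)$. If $m=1$, take $X=D$.

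If $m>1$, then Lemma~\ref{l-kern} and induction give a soluble subgroup $X_0\leq N_G(D)$ with $s(X_0K/K)\geq m$. Put $X=DX_0$. If $x\in X$ moves $S_i$, then the projection of $[D_i,x]$ to $S_i$ contains $D_i$, so $[D_i,x]$ is not $\pi$-closed. Thus every normal $\pi$-closed subgroup of $X$ lies in $K$, and $s(X)\geq m+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-fit}]
The inequality is the case $p=2$ of the theorem. The soluble subgroups of $A_5$ have Fitting height at most $2$. So an $m$-fold iterated wreath product of $A_5$, which has nonsoluble length $m$, has no soluble subgroup of Fitting height above $2m$.
\end{proof}

\section{Non-$p$-soluble length of groups\\ with Sylow $p$-subgroups in a product of varieties}

Again let $P$ be a finite $p$-group and $N=\fV(P)$. Call a transitive $P$-set $\Delta$ \emph{active} if $(\F_p\Delta)^{\fV}\neq0$. When we write a module as $\bigoplus_{\delta\in\Delta}X_\delta$, we mean that $X_\delta\neq0$ and $X_\delta g=X_{\delta g}$ for $g\in P$. We say that $\Delta$ \emph{occurs} in a module that has a section of this form.

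\begin{lemma}\label{l-key}
Let $\Delta$ be a transitive $P$-set with point stabilizer $R$.

{\rm (a)} If $N\not\leq\Phi(R)$, and in particular if $N$ acts nontrivially on $\Delta$, then $\Delta$ is active.

{\rm (b)} If $\Delta$ is active and $X=\bigoplus_{\delta\in\Delta}X_\delta$, then $X^{\fV}$ projects onto $\bigoplus_{\delta\in\Gamma}X_\delta$ for every $N$-orbit $\Gamma$.
\end{lemma}

\begin{proof}
First let $N\leq R$, so that $N$ acts trivially on $\Delta$. For (a), choose a subgroup $K$ of index $p$ in $R$ with $N\not\leq K$. Let $P^\Delta$ be the group induced on $\Delta$. The group induced by $P$ on the cosets of $K$ embeds in $C_p\wr_\Delta P^\Delta=\F_p\Delta\rtimes P^\Delta$. If $\Delta$ were not active, this wreath product would lie in $\fV$, giving $N\leq K$.

For (b), suppose that the projection of $X^{\fV}$ to $X_\delta$ is proper, where $R=P_\delta$. Then it lies in an $R$-submodule $Y$ of index $p$. The quotient of $X$ by the sum of the translates of $Y$ is isomorphic to $\F_p\Delta$, and $X^{\fV}$ maps to zero in it. So $\Delta$ is not active.

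Now let $N\not\leq R$. Then $\Delta$ is active, since $[\F_p\Delta,N]\neq0$. The set of $N$-orbits has point stabilizer $RN$, and $N\not\leq\Phi(RN)$ because $R\neq RN$. By the first case this set is active, and (b) follows by grouping the $X_\delta$ according to the $N$-orbits.
\end{proof}

\begin{lemma}\label{l-cycle}
Let $\Delta$ be transitive, and let $X=\bigoplus_{\delta\in\Delta}X_\delta$ satisfy $(B_k)$, where $k\geq1$.

{\rm (a)} If $\Delta$ is active and $g\in N$ has a cycle of length $\ell$ through $\delta$, then $\ell$ divides $p^k$ and $X_\delta(g^\ell-1)^{p^k/\ell-1}=0$.

{\rm (b)} The subgroup $N^{p^{k-1}}$ acts trivially on $\Delta$.
\end{lemma}

\begin{proof}
(a) Since $g^{p^k}$ is trivial on $X$, we have $\ell\mid p^k$. By Lemma~\ref{l-key}, some $x\in X^{\fV}$ has a prescribed component $x_\delta$ at $\delta$ and zero components at the other points of the cycle. The $\delta$-component of $x(1+g+\dots+g^{p^k-1})=0$ is $x_\delta(g^\ell-1)^{p^k/\ell-1}$.

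(b) If $N$ acts nontrivially, then $\Delta$ is active, and (a) excludes $\ell=p^k$.
\end{proof}

\begin{proposition}\label{p-lambda}
Let $k\geq1$, and let $\fU$ be $\fB_{p^k}$, or $\fE_c$ with $c<p^k$. If a Sylow $p$-subgroup of $G$ lies in $\fU\fV$, then a Sylow $p$-subgroup of $G/K_p(G)$ lies in $\fB_{p^{k-1}}\fV$.
\end{proposition}

\begin{proof}
We may assume that $R_p(G)=1$. Let $P$ be a Sylow $p$-subgroup, and let $P_i\neq1$ be its intersections with the simple factors of the socle. The module $\bigoplus P_i/\Phi(P_i)$ satisfies $(B_k)$ by Lemma~\ref{l-var}. Applying Lemma~\ref{l-cycle}(b) to each $P$-orbit of factors gives $\fV(P)^{p^{k-1}}\leq K_p(G)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t-lambda}]
Replace $\fN_c$ by $\fE_c$, write $\fA^d$ as a product of $d$ copies of $\fA=\fE_1$, and omit trivial factors. This does not change $w$. If $w=0$, then $G$ is a $p'$-group. Otherwise apply Proposition~\ref{p-lambda}, with $\fU$ the first factor and $k$ its weight. By induction $\lambda_p(G/K_p(G))\leq w-1$, and Lemma~\ref{l-kern} completes the proof.
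\end{proof}

\section{$p$-Length of groups\\ with Sylow $p$-subgroups in a product of varieties}\label{s-odd}

The following notation is fixed in this section and the next. Let $G$ be $p$-soluble, with $O_{p'}(G)=1$ and $l_p(G)\geq1$. Suppose that its Sylow $p$-subgroups lie in $\fU\fV$, with $\fU$ and $k$ as in Proposition~\ref{p-lambda}. Put $H=G/O_p(G)$, so that $O_p(H)=1$ and $l_p(H)=l_p(G)-1$. Let $P$ be a Sylow $p$-subgroup of $H$, and put
$$
N=\fV(P),\qquad M=N^{p^{k-1}}.
$$
Let $\F$ be a finite field of characteristic $p$ containing all $|H|_{p'}$-th roots of unity. Then $V=\F\otimes O_p(G)/\Phi(O_p(G))$ is a faithful $\F H$-module. By Lemma~\ref{l-var} it satisfies $(B_k)$ as a $P$-module, and $N^{p^k}=1$.

We first describe some sections of $V$, in the manner of \cite{HH}. For each prime $q\neq p$, take a $P$-invariant Sylow $q$-subgroup of $O_{p'}(H)$ if $p$ is odd, and take $O_q(H)$ if $p=2$. In it choose a critical subgroup $Q$ \cite[Theorem~5.3.11]{Go}: this is a characteristic subgroup on which coprime automorphisms act faithfully, with $Q/Z(Q)$ elementary abelian. Only the identity of $P$ centralizes all these groups $Q$, since $O_{p'}(H)$, respectively $F(H)$, contains its centralizer.

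Let $\mathcal I$ index the homogeneous components of $V$ with respect to all the groups $Q$. Then $P$ acts on $\mathcal I$, and so does $H$ if $p=2$. For $i\in\mathcal I$, let $Q_i$ be the group induced by the relevant $Q$ on the $i$-th component. Its centre consists of scalars. Commutation makes $U_i=Q_i/Z(Q_i)$ a nondegenerate symplectic space over $\F_q$, possibly zero, on which the stabilizer of $i$ acts by isometries. By coprime action,
\begin{equation}\label{e-faith}
\text{only $1\in P$ fixes every $i\in\mathcal I$ and acts trivially on every $U_i$.}
\end{equation}

A \emph{frame} is a choice of decompositions of all the $U_i$ into orthogonal sums of nonzero nondegenerate subspaces $U_\delta$, such that $P$ permutes the $U_\delta$. Every frame can be refined to an unrefinable one, and we fix any unrefinable frame. The group $S_\delta$ induced on $U_\delta$ by the stabilizer $P_\delta$ then preserves no proper orthogonal decomposition of $U_\delta$. This has the following consequences.

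If $p$ is odd, then \emph{$S_\delta$ is cyclic}. Otherwise it has a normal subgroup $A\cong C_p\times C_p$. The subspaces $C_{U_\delta}(A)$ and $[C_{U_\delta}(A_0),A]$, for $A_0<A$ of order $p$, then give a proper invariant orthogonal decomposition. Likewise, a nontrivial subgroup of the cyclic group $S_\delta$ has no nonzero fixed vector in $U_\delta$.

If $p=2$, then \emph{$\dim U_\delta=2$}, because $SL_2(q)\wr\operatorname{Sym}(n)$ has odd index in $Sp_{2n}(q)$.

Now let $\Delta$ be a $P$-orbit on the frame. It lies over a $P$-orbit $I\subseteq\mathcal I$. Fix $i\in I$, let $R$ be its stabilizer in $P$, and let $\Theta$ be the set of $\delta\in\Delta$ with $U_\delta\leq U_i$. Thus $\Theta$ is an $R$-orbit. For non-empty $\Sigma\subseteq\Theta$, put $U_\Sigma=\bigoplus_{\delta\in\Sigma}U_\delta$, and let $E_\Sigma$ be its inverse image in $Q_i$. This group has a unique irreducible $\F$-module $W_\Sigma$ on which $Z(Q_i)$ acts by the given scalars, and
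$$
W_\Sigma=\bigotimes_{\delta\in\Sigma}W_\delta,\qquad (\dim W_\Sigma)^2=|U_\Sigma|.
$$
The stabilizer $R_\Sigma$ is a $p$-group and $\F$ has characteristic $p$. So, by Clifford theory, $W_\Sigma$ extends uniquely to $E_\Sigma\rtimes R_\Sigma$, and this extension is the only irreducible module lying over $W_\Sigma$. An element of $R_\Sigma$ is trivial on $W_\Sigma$ exactly when it is trivial on $U_\Sigma$. By uniqueness, $W_\Theta=W_\Sigma\otimes W_{\Theta\setminus\Sigma}$ as $R_\Sigma$-modules, where $W_\varnothing=\F$.

It follows that $W_\Theta$ is an $R$-section of the $i$-th component, and that $V$ has the $P$-section
$$
V_\Delta=\operatorname{Ind}_R^PW_\Theta,
$$
whose summands are indexed by $I$. By Schur's lemma, $x\in P$ maps $W_\Theta$ to $W_{\Theta x}$ by a tensor product of isomorphisms $W_\delta\to W_{\delta x}$, each determined up to a scalar. Hence a $P_\delta$-invariant subspace, or set of lines, in one $W_\delta$ determines a $P$-invariant family of such objects in all the $W_\varepsilon$, $\varepsilon\in\Delta$.

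\begin{lemma}\label{l-fix}
The subgroup $M$ fixes every element of $\mathcal I$ and every member of the frame.
\end{lemma}

\begin{proof}
Each $P$-orbit on $\mathcal I$ occurs in $V$. For an orbit $\Delta$ on the frame, choose an invariant family of lines $L_\delta<W_\delta$. The quotient of $\sum_{\delta\in\Theta}W_\delta\otimes\bigotimes_{\varepsilon\neq\delta}L_\varepsilon$ by $\bigotimes_{\varepsilon\in\Theta}L_\varepsilon$ is a direct sum indexed by $\Theta$. Inducing to $P$ shows that $\Delta$ occurs in $V$. Now apply Lemma~\ref{l-cycle}(b).
\end{proof}

The next lemma is the counting argument of Hall and Higman \cite{HH}.

\begin{lemma}\label{l-hh}
Let $h\in R_\Sigma$ have order $n>1$ on $U_\Sigma$, and suppose that $h^{n/p}$ fixes no nonzero vector of $U_\Sigma$. Then $h$ has a Jordan block of size $n$ on $W_\Sigma$, unless $W_\Sigma$ is a single block of size $n-1$. In the latter case either $p$ is a Fermat prime, or $p=2$, $|\Sigma|=1$ and $q=n-1$.
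\end{lemma}

\begin{proof}
Let $d=\dim W_\Sigma=q^r>1$, and let $d_1,d_2,\dots$ be the block sizes. The algebra $\operatorname{End}W_\Sigma$ is a direct sum of lines indexed by $U_\Sigma$, and all but the line of scalars lie in $h$-orbits of length $n$. Computing the dimension of the centralizer of $h$ in two ways gives $\sum_{a,b}\min(d_a,d_b)=1+(d^2-1)/n$, that is,
$$
\sum_{a,b}\min(d_a,d_b)\bigl(n-\max(d_a,d_b)\bigr)=n-1.
$$
So exactly one block has size less than $n$, and that size is $1$ or $n-1$. If there is no other block, then $q^r=n-1$. For odd $p$ this forces $q=2$, so $p-1$ is a power of $2$. For $p=2$ we have $q^r\equiv3\pmod4$, so $r$ is odd. Then $(q^r+1)/(q+1)$ is an odd divisor of $n$, whence $|\Sigma|=r=1$.
\end{proof}

\begin{proposition}\label{p-odd}
Let $p$ be odd. Then $M$ is abelian. If $p$ is not a Fermat prime, or if $\fU=\fA$ and $k=1$, then $M=1$.
\end{proposition}

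\begin{proof}
By Lemma~\ref{l-fix} and \eqref{e-faith}, $M$ embeds in the product of the cyclic groups $S_\delta$. Suppose that $M\neq1$, and choose $\delta\in\Theta$ such that $M$ is nontrivial on $U_\delta$.

Let $p$ not be a Fermat prime. By Lemma~\ref{l-hh}, $W_\delta$ contains a set of independent lines permuted regularly by $S_\delta$. Take the corresponding sets for all points of $\Delta$, and form all tensor products of these lines in each summand of $V_\Delta$. We obtain a $P$-invariant set of independent lines on which $M$ acts nontrivially. This contradicts Lemma~\ref{l-cycle}(b).

Let $\fU=\fA$ and $k=1$. Then $M=N$ and $[V^{\fV},N]=0$; in particular, $(g-1)^2=0$ on $V$ for $g\in N$. Being normal in $R$, the group $N$ is nontrivial on every $U_\varepsilon$ with $\varepsilon\in\Theta$. If $|\Theta|>1$, then some $g\in N$ is nontrivial on two of them, since $N$ is not a union of two proper subgroups. Then $W_\Theta$ has a $\langle g\rangle$-section that is a tensor product of two Jordan blocks of size $2$. On this section $(g-1)^2\neq0$, as $p$ is odd. So $\Theta=\{\delta\}$ and $R=P_\delta$.

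Let $S_\delta=\langle h\rangle$ have order $n$. Some element of $N$ acts as $h^{n/p}$, so $(h-1)^{2n/p}=0$ on $W_\delta$. By Lemma~\ref{l-hh}, $n-1\leq2n/p$, which forces $n=p$. Hence $N\not\leq\Phi(R)$. By Lemma~\ref{l-key}, $V_\Delta^{\fV}$ projects onto $W_\delta$. But $N$ centralizes $V_\Delta^{\fV}$ and acts nontrivially on $W_\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t-length} for odd $p$]
Rewrite the product as in the proof of Theorem~\ref{t-lambda}, and let $\fU$ be its first factor, of weight $k$. We may assume that $O_{p'}(G)=1$ and $G\neq1$. If $p$ is not a Fermat prime, then $P\in\fB_{p^{k-1}}\fV$ by Proposition~\ref{p-odd}, so $l_p(H)\leq w-1$ by induction.

Let $p$ be a Fermat prime. If $\fU=\fA$, then $P\in\fV$. If $\fU=\fB_{p^k}$, then $P\in\fA\fB_{p^{k-1}}\fV$. In both cases $2\sum a_i+\sum d_i$ decreases by $1$, and induction applies to $H$.
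\end{proof}

\section{The case $p=2$}

Here we shall pass to a chief factor of $H$ instead of showing that $M=1$. Tensor decompositions with sign changes, and sections indexed by orthogonal summands like that in Lemma~\ref{l-long}, also appear in Li's recent work \cite[\S\,2]{Li} on $2$-length and derived length.

Keep the notation of \S\,\ref{s-odd}, with $p=2$, and put $e=2^{k-1}$. The group $M$ is generated by the elements $g^e$, $g\in N$, which have order at most $2$. The only involution of $SL_2(q)$ is $-1$. So by Lemma~\ref{l-fix} each $m\in M$ acts on each plane $U_\delta$ by a sign. We regard $m$ as a function on the frame, whose \emph{support} is the set where the sign is $-1$.

In Lemmas~\ref{l-long} and \ref{l-supp} we assume that $M$ is nontrivial on $U_\Theta$, and hence on each of its planes $U_\delta$. Let $\iota_\delta$ be the operator on $W_\delta$ given by $-1\in S_\delta$. Since $1$ and $\iota_\delta$ are linearly independent, the group algebra of $\prod_{\delta\in\Sigma}\langle\iota_\delta\rangle$ acts faithfully on $W_\Sigma$. Therefore, if $[W_\Sigma,M,M]=0$, then $M$ induces a group of order at most $2$ on $W_\Sigma$. Consequently,
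\begin{equation}\label{e-quad}
\text{if $[W_\Sigma,M,M]=0$, then every $m\in M$ is constant on $\Sigma$.}
\end{equation}
When $k=1$, this applies to $\Sigma=\Theta$ by $(B_1)$.

\begin{lemma}\label{l-long}
Let $g\in N$ have a cycle of length $e$ through a point $\delta\in\Theta$, and let $\Delta$ be active, which is automatic if $k\geq2$. Then $z=g^e$ is trivial on $U_\Theta$.
\end{lemma}

\begin{proof}
Suppose first that the support of $z$ in $\Theta$ is $\{\delta\}$. Then $\langle g\rangle\cap R$ fixes $\delta$, so the cycle of $g$ through $i$ has length $e$. If $k\geq2$, this makes $I$ active. If $k=1$, then $\Theta=\{\delta\}$ by \eqref{e-quad}, and $I\cong\Delta$ is again active. Lemma~\ref{l-cycle}(a) for $V_\Delta$ gives $W_\Theta(z-1)=0$, a contradiction.

Now suppose that the support contains a point $\delta'\in\Theta\setminus\{\delta\}$. For $\varepsilon\in\Delta$ put $Y_\varepsilon=\ker(\iota_\varepsilon-1)$. Since $\dim W_\varepsilon=q$ is odd,
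$$
W_\varepsilon(\iota_\varepsilon-1)<Y_\varepsilon<W_\varepsilon.
$$
The $R$-submodule $\sum_{\varepsilon\in\Theta}Y_\varepsilon\otimes W_{\Theta\setminus\{\varepsilon\}}$ of $W_\Theta$ maps naturally onto the direct sum of the spaces
$$
T_\varepsilon=Y_\varepsilon\otimes\bigotimes_{\eta\in\Theta\setminus\{\varepsilon\}}W_\eta/Y_\eta.
$$
Inducing to $P$, we get a submodule $X\leq V_\Delta$ mapping onto $T=\bigoplus_{\varepsilon\in\Delta}T_\varepsilon$.

Choose a linear functional $f_\delta$ on $W_\delta$ that vanishes on $W_\delta(\iota_\delta-1)$ but not on $Y_\delta$. For $\eta\in\Theta\setminus\{\delta\}$ choose a nonzero functional $f_\eta$ on $W_\eta$ vanishing on $Y_\eta$. Put $f=\bigotimes_{\eta\in\Theta}f_\eta$. On $X\cap W_\Theta$ it factors through a nonzero functional on $T_\delta$.

We claim that $f$ vanishes on $C_{W_\Theta}(z)$. Each $f_\eta$ is $\iota_\eta$-invariant, so contraction with all the $f_\eta$, $\eta\neq\delta'$, is a $\langle z\rangle$-homomorphism $W_\Theta\to W_{\delta'}$. It maps $C_{W_\Theta}(z)$ into $Y_{\delta'}$, on which $f_{\delta'}$ vanishes. This proves the claim.

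By Lemma~\ref{l-key}(b), there is $x\in X^{\fV}$ whose image in $T$ has $\delta$-component $t$ with $f(t)\neq0$, and zero components at the other points of the $g$-cycle. The image of $x'=x(g-1)^{e-1}$ also has $\delta$-component $t$. By the claim, the $W_\Theta$-component of $x'$ is not fixed by $z$. But $x'(z-1)=x(g-1)^{2e-1}=0$ by $(B_k)$, a contradiction.
\end{proof}

\begin{lemma}\label{l-supp}
Let $k\geq2$ and $g\in N$, and let $\Sigma$ be the support of $z=g^e$ in $\Theta$.

{\rm (a)} If $N\not\leq\Phi(R)$, then $|\Sigma|\leq1$.

{\rm (b)} Let $N\leq R$, and let $\Sigma_1\subseteq\Sigma$ be $g$-invariant. Suppose that $g$ has a Jordan block of size $2e$ on $W_{\Sigma_1}$, as it does when $|\Sigma_1|\geq2$. Then every $m\in M$ that is trivial on $\Sigma_1$ is trivial on $\Theta$.

{\rm (c)} If $N\leq R$ and $\varnothing\neq\Sigma\neq\Theta$, then $|\Sigma|=1$ and $q=2e-1$.
\end{lemma}

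\begin{proof}
(a) Suppose that $|\Sigma|\geq2$, and let $\ell$ be the length of the $g$-cycle through $i$. The element $g^\ell$ has order $2e/\ell$, and $z$ is a power of it. By Lemma~\ref{l-hh}, $W_\Sigma$ has a nonzero free $\langle g^\ell\rangle$-summand, and hence so has $W_\Theta$. Since $I$ is active, this contradicts Lemma~\ref{l-cycle}(a).

For (b) and (c), note that $(B_k)$ and $[V_\Delta,N]\leq V_\Delta^{\fV}$ give
\begin{equation}\label{e-norm}
(m-1)(1+g+\dots+g^{2e-1})=0\quad\text{on $W_\Theta$, for all }m\in M.
\end{equation}

(b) On $W_{\Sigma_1}\otimes W_{\Theta\setminus\Sigma_1}$ write $g=g_1\otimes g_2$ and $m=1\otimes m_2$. Then \eqref{e-norm} reads $\sum_{t=0}^{2e-1}g_1^t\otimes(m_2-1)g_2^t=0$. The $g_1^t$ are linearly independent, so $m_2=1$.

(c) By Lemma~\ref{l-hh}, it suffices to show that $g$ has no Jordan block of size $2e$ on $W_\Sigma$. Suppose that it has one. Put $\Sigma'=\Theta\setminus\Sigma$, and on $W_\Sigma\otimes W_{\Sigma'}$ write $g=g_1\otimes g_2$ and $m=m_1\otimes m_2$ for $m\in M$. As $g_2^e=1$, equation \eqref{e-norm} becomes
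$$
\sum_{t=0}^{e-1}g_1^t(1+g_1^e)\otimes g_2^t=\sum_{t=0}^{e-1}m_1g_1^t(1+g_1^e)\otimes m_2g_2^t.
$$
On each side the first factors are linearly independent, so the second factors on the two sides span the same space. Thus $m_2\in\F[g_2]$. This algebra has the form $\F[x]/(x^r)$, in which any two elements of square zero have product zero. Hence $[W_{\Sigma'},M,M]=0$, and every element of $M$ is constant on $\Sigma'$ by \eqref{e-quad}.

Apply this to the conjugates $z^s$, $s\in R$. Each $\Sigma's$ is equal to $\Sigma'$ or disjoint from it, so $\Sigma'$ is a block for $R$ on $\Theta$. The number of blocks is even and $g$ fixes $\Sigma'$, so $g$ fixes another block $\Sigma's$. If there are just two blocks, then $m=z^s$ contradicts (b) with $\Sigma_1=\Sigma$. Otherwise $m=zz^s$ contradicts (b) with $\Sigma_1=\Theta\setminus(\Sigma'\cup\Sigma's)$.
\end{proof}

\begin{proposition}\label{p-two}
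If $l_2(H)\geq2$, then $H$ has a $2$-chief factor $X$ that satisfies $(B_{k-1})$ and has $l_2(H/C_H(X))\geq l_2(H)-1$.
\end{proposition}

\begin{proof}
Identify $P$ with its image in $\bar H=H/O_{2'}(H)$. Let $J_0$ be the smallest normal subgroup of $\bar H$ with $l_2(\bar H/J_0)\leq l_2(H)-2$. It is not a $2$-group, so $J=O^2(J_0)$ does not centralize $O_2(\bar H)$. Choose $O$ minimal among the normal $2$-subgroups of $\bar H$ not centralized by $J$, and put $O_0=C_O(J)$. Every normal subgroup of $\bar H$ properly contained in $O$ lies in $O_0$. So $X=O/O_0$ is a chief factor. Also $O=[O,J]$, since $J$ is generated by elements of odd order. Hence $J_0$ does not centralize $X$, which gives the required inequality.

Since $O\leq J$, we have $O_0\leq Z(O)$. If $O$ is abelian, then $J$ acts nontrivially on $\Omega_1(O)$, so $O$ is elementary abelian. If not, then $Z(O)=O_0$ and $O'$ has exponent $2$. In that case $x\mapsto x^4$ is a homomorphism $O\to O_0$, and it is trivial on $[O,J]=O$. Thus the squares in $O$ are central and have order at most $2$.

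Suppose that $X$ does not satisfy $(B_{k-1})$. Choose $g\in N$ and $\bar v\in X^{\fV}$ with $\bar v(g-1)^{e-1}\neq0$. By Lemma~\ref{l-var}(b), $\bar v$ has a preimage $v\in N\cap O$; if $O$ is abelian, we take $v\in O^{\fV}$. Put
$$
g'=gv,\qquad z=g^e,\qquad z'=(g')^e,\qquad n=z^{-1}z'=v^{g^{e-1}}\cdots v^gv.
$$
Then $n\in(M\cap O)\setminus O_0$.

Let $L$ be the kernel of $H$ on $\mathcal I$. The subgroup $P\cap L$ is identified with $P\cap\bar L$, so $O\cap L$ is normal in $\bar H$. It contains $n$ by Lemma~\ref{l-fix}, and is therefore equal to $O$. Thus $O$ acts on every $U_i$.

\smallskip
\emph{Case 1: $O$ is elementary abelian.} The common eigenspaces of $O$ on the $U_i$ form a frame, and we choose our unrefinable frame to refine it. Then $O$ acts by signs on all the planes. By \eqref{e-faith}, $n$ acts as $-1$ on some $U_\delta$. Let $\Delta$ be the orbit of $\delta$. The signs define a $P$-homomorphism $O\to\F_2\Delta$, which takes $v$ to a nonzero element of $(\F_2\Delta)^{\fV}$. So $\Delta$ is active.

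The elements $g$ and $g'$ have the same cycle through $\delta$, of some length $\ell$ dividing $e$. The $\delta$-coordinate of $n$ is $e/\ell$ times the sum of the coordinates of $v$ over this cycle. Hence $\ell=e$. By Lemma~\ref{l-long}, both $z$ and $z'$ are trivial on $U_\delta$, contrary to the choice of $\delta$.

\smallskip
\emph{Case 2: $O$ is nonabelian.} Now $n\notin Z(O)$. By \eqref{e-faith}, $n$ is nonconstant on some $O$-orbit $\Lambda$ of planes; choose $\Theta\supseteq\Lambda$. Then $k\geq2$ by \eqref{e-quad}. Interchanging $g$ and $g'$ if necessary, we may assume that $z$ is nonconstant on $\Lambda$. By Lemma~\ref{l-supp}(a),(c), its support in $\Theta$ is a single point $\delta\in\Lambda$.

By Lemma~\ref{l-long}, no $g$-cycle meeting $\Theta$ has length $e$. So $y=g^{e/2}$ fixes every point of $\Theta$. It has order $4$ on $U_\delta$ and acts as $\pm1$ on each of the other planes of $\Theta$. Choose $s\in O$ with $\delta'=\delta s\neq\delta$. The square of $y^{-1}y^s\in O$ acts as $-1$ on $U_\delta$ and $U_{\delta'}$, and trivially on the other planes of $\Theta$. This square is central in $O$, so $\Lambda=\{\delta,\delta'\}$. Since $z$ and $n$ are both nonconstant on $\Lambda$, their product $z'$ is constant on $\Lambda$.

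We claim that $z'$ acts as $-1$ on $U_\Lambda$. Suppose that it acts trivially, and write $(g')^{e/2}=yu$ with $u\in O$. The element $u^2$ fixes both planes, has order at most $2$, and is central in $O$; so it acts on $U_\Lambda$ as a scalar $\pm1$. If $u$ fixes both planes, then $yu$ acts as $\pm1$ on each. Then $u$ has order $4$ on $U_\delta$ and order at most $2$ on $U_{\delta'}$, which is impossible. If $u$ interchanges the planes, then $z'=y\cdot uyu^{-1}\cdot u^2$ acts on $U_\delta$ as $\pm y$, which is also impossible. This proves the claim.

Lemma~\ref{l-supp}(a) for $g'$ now gives $N\leq\Phi(R)$. In particular, $g$ fixes $\delta$, so $g$ and $g'$ leave $\Lambda$ invariant. Every point of $\Theta$ is the support in $\Theta$ of an $R$-conjugate of $z$. Hence Lemma~\ref{l-supp}(b), applied to $g'$ and $\Sigma_1=\Lambda$, gives $\Theta=\Lambda$.

Thus $R$ acts on $U_\Theta$ as a subgroup of $S_\delta\wr C_2$. The product of the two base coordinates defines a homomorphism of this wreath product to $S_\delta/\Phi(S_\delta)$. So $g\in\Phi(R)$ acts as a pair $(a,b)$ with $ab\in\Phi(S_\delta)$. The order of $a$ is $2e$, which is $q+1$ by Lemma~\ref{l-supp}(c). A Sylow $2$-subgroup of $SL_2(q)$ is then generalized quaternion of order $4e$, and so $\Phi(S_\delta)=\langle a^2\rangle$. Hence $b$ also has order $2e$. This puts $\delta'$ in the support of $z$, a final contradiction.
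\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t-length} for $p=2$]
Use induction on $w$. If $w=0$, the Sylow $2$-subgroups are trivial. If $w=1$, they are abelian and $l_2(G)\leq1$. So we may assume that $w\geq2$, $l_2(G)\geq3$ and $O_{2'}(G)=1$. As before, let $\fU$ be the first factor, of weight $k$. Take $X$ from Proposition~\ref{p-two}, and put $G^*=X\rtimes (H/C_H(X))$. Then $O_{2',2}(G^*)=X$, so $l_2(G^*)\geq l_2(H)=l_2(G)-1$. By Lemma~\ref{l-var}(a), the Sylow $2$-subgroups of $G^*$ lie in $\fB_{2^{k-1}}\fV$. By induction, $l_2(G^*)\leq w-1$.
\end{proof}

\section{Examples}\label{s-ex}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{t-lambda} and \ref{t-length}]
Let $S$ be $A_p$ on $p$ points if $p\geq5$, let it be $A_5$ on five points if $p=3$, and let it be $PSL_2(5)$ on six points if $p=2$. In each case the orbits of a Sylow $p$-subgroup have length at most $p$. The $m$-fold iterated wreath product $G_m$ of $S$ has $\lambda_p(G_m)=m$. Its Sylow $p$-subgroup $P_m$ has orbits of length at most $p^m$, so it embeds in a direct power of $\Pi_m$. Hence $P_m$ lies in each of the varieties $\fB_{p^a}$, $\fA^d$, $\fN_c$, $\fE_c$ of weight $m$. Since $P_{m+m'}=P_m\wr P_{m'}$, we have $P_w\in\fW$. This completes Theorem~\ref{t-lambda}. By Theorem~\ref{t-sub}, $G_w$ has a soluble subgroup of $p$-length at least $w$, which completes Theorem~\ref{t-length}(a).

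Let $p=2^r+1$ be a Fermat prime. We start from an example of Hall and Higman \cite{HH}. The extraspecial group $E$ of order $2^{2r+1}$ and minus type has an automorphism of order $p$, and $E\rtimes C_p$ has a faithful irreducible module $W$ of dimension $p-1$ over a finite field of characteristic $p$. The group $Y_0=W\rtimes(E\rtimes C_p)$ has $p$-length $2$ and Sylow $p$-subgroups of exponent $p$.

Let $G$ be soluble with Sylow $p$-subgroups in $\fV$, and form the regular wreath product $Y\wr(C_2\wr G)$, where $Y=C_p$ or $Y=Y_0$. Since $O_p(C_2\wr G)=1$, its upper $p$-series passes through the base group, and its $p$-length is $l_p(Y)+l_p(G)$. Its Sylow $p$-subgroups lie in $\fA\fV$ or $\fB_p\fV$, respectively. As $(\fB_p)^a\subseteq\fB_{p^a}$, iterating this construction gives $p$-length $2\sum a_i+\sum d_i$ for the variety \eqref{e-prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-counter}]
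The group $A_p\wr A_p$ acts faithfully on a set $\Omega$ of $p^2$ points in its imprimitive action, and on a set $\Delta$ of $p^p$ points in its product action. Its Sylow $p$-subgroup is $\Pi_2$, whose base group $B$ is characteristic. The point stabilizers of $\Pi_2$ on $\Omega$ lie in $B$, whereas those on $\Delta$ are complements to $B$.

Fix $\omega\in\Omega$ and a surjection $\varphi\colon F\to\Pi_2$, where $F$ is free on $x_1,x_2$. For every homomorphism $\psi\colon F\to\Pi_2$ and every $\delta\in\Delta$, there is $u\in F$ such that $\psi(u)$ fixes $\delta$ and $\varphi(u)$ moves $\omega$. Indeed, otherwise $\ker\psi\leq\ker\varphi$, so these kernels are equal, and an automorphism of $\Pi_2$ takes the stabilizer of $\delta$ into $B$. Let $u_1,\dots,u_r$ be such words, one for each pair $(\psi,\delta)$.

Choose $k$ with $c=p^{k-1}>r$. Let $y_0,\dots,y_{c-1}$ be copies of the word $[[t_1,t_2],[t_3,t_4]]$ in disjoint sets of new variables, and form the left-normed commutator
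$$
v=[\,y_0,[y_1,u_1],\dots,[y_r,u_r],y_{r+1},\dots,y_{c-1}\,].
$$
The group $G=G_k\wr_\Delta(A_p\wr A_p)$ has $\lambda_p(G)=k+2$ and Sylow $p$-subgroup $\Pi_k\wr_\Delta\Pi_2$. Evaluate $v$ in this subgroup. As $\Pi_2$ is metabelian, all $c$ entries of $v$ lie in the base group. Each $\delta\in\Delta$ is fixed by the value of some $u_j$, and the $\delta$-coordinate of $[y_j,u_j]$ then lies in $\Pi_k'$. So the $\delta$-coordinate of $v$ lies in $\gamma_{c+1}(\Pi_k)=1$. Thus $v=1$ is a law of the Sylow $p$-subgroup.

Now evaluate $v$ in $\Pi_{k+2}=\Pi_k\wr_\Omega\Pi_2$, sending $x_1,x_2$ to the top group by $\varphi$. Let $a\in\Pi_k$ and $\omega'\neq\omega$. There is a commutator $b\in\Pi_2$ that fixes some point $\omega_1$ and has $\omega b\notin\{\omega,\omega'\}$. The base element $f$ with coordinates $a^{-1}$ at $\omega$, $a$ at $\omega_1$, and $1$ elsewhere is also a commutator. So $[f,b]$ is a value of each $y_j$, with coordinate $a$ at $\omega$ and coordinate $1$ at $\omega'$. Taking $\omega'=\omega\varphi(u_j)^{-1}$ for $1\leq j\leq r$, we see that the $\omega$-coordinates of the $c$ entries of $v$ can be prescribed arbitrarily. Since $\Pi_k$ has class exactly $c$, the law $v=1$ fails in $\Pi_{k+2}$.
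\end{proof}

\begin{thebibliography}{99}

\bibitem{Br1} E. G. Bryukhanova, The $2$-length and $2$-period of a finite solvable group, \emph{Algebra and Logic} \textbf{18} (1979), 5--20.

\bibitem{Br2} E. G. Bryukhanova, Connection between the $2$-length and the derived length of a Sylow $2$-subgroup of a finite solvable group, \emph{Math. Notes} \textbf{29} (1981), 85--90.

\bibitem{CS} Y. Contreras-Rojas and P. Shumyatsky, Nonsoluble length of finite groups with commutators of small order, arXiv:1501.02736.

\bibitem{FT} W. Feit and J. G. Thompson, Solvability of groups of odd order, \emph{Pacific J. Math.} \textbf{13} (1963), 775--1029.

\bibitem{FLP1} F. Fumagalli, F. Leinen and O. Puglisi, A reduction theorem for nonsolvable finite groups, arXiv:1805.05649.

\bibitem{FLP2} F. Fumagalli, F. Leinen and O. Puglisi, An upper bound for the nonsolvable length of a finite group in terms of its shortest law, arXiv:2101.09119.

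\bibitem{Go} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \emph{Proc. London Math. Soc.} (3) \textbf{6} (1956), 1--42.

\bibitem{Kour} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, Sobolev Institute of Mathematics, Novosibirsk.

\bibitem{KS} E. I. Khukhro and P. Shumyatsky, Nonsoluble and non-$p$-soluble length of finite groups, \emph{Israel J. Math.} \textbf{207} (2015), 507--525; arXiv:1310.2434.

\bibitem{Li} J. Li, On the $\pi$-length of finite $\pi$-soluble groups, arXiv:2612.44526.

\bibitem{Wil} J. S. Wilson, On the structure of compact torsion groups, \emph{Monatsh. Math.} \textbf{96} (1983), 57--66.

\end{thebibliography}

\end{document}
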